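\documentclass[letterpaper,english,11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in,bottom=1.3in]{geometry}
\usepackage{enumitem,framed}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{introA}{Theorem~\ref{thm:main} (informal)}
\newtheorem*{introB}{Theorem~\ref{thm:max} (informal)}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cyc}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}

\title{A Short Proof of the Decomposition Theorem for Dynamic Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

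\begin{document}
\maketitle

\begin{abstract}
The decomposition theorem of Graf, Harks and Schwarz~\cite{GHS} says that every
integrable dynamic edge $s,d$-flow is induced by inflows into $s,d$-walks and
into cycles of zero transit time. Its proof solves one infinite dimensional
optimization problem per walk. We give a short proof which instead writes the
walk inflows down: at each node and time, arriving flow is split in the
proportions of the given edge flow. Beyond basic integration theory, the
verification needs only the Radon--Nikodym theorem. It works for arbitrary
measurable nonnegative travel times, so the assumptions of absolute continuity
and first-in first-out can be dropped.

The same formula puts as much flow on walks as any decomposition can, on all
edges and at almost all times simultaneously. This also gives a short proof of
the characterization of flows that decompose into walk inflows alone.
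\end{abstract}

\section{Introduction}

A dynamic flow can be described in two ways. An edge flow records the rate at
which particles enter each edge at each time. A walk flow records the rate at
which they depart along each route from the source $s$ to the destination $d$.
The \emph{flow decomposition problem} is to recover a description of the second
kind from one of the first. For static flows this is done by the classical
decomposition into paths and cycles (Gallai~\cite{Gallai}, Ford and
Fulkerson~\cite{FF}). For dynamic flows whose travel times depend on both time
and flow, it was solved by Graf, Harks and Schwarz~\cite{GHS}. They applied
their theorem to show that edge- and walk-based dynamic equilibria are
equivalent, and later to the theory of dynamic tolls~\cite{Tolls}.

Their proof, which is the only one we know of, follows the static greedy
algorithm: go through the walks and subtract a largest possible inflow from
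each. In continuous time this takes considerable machinery. The purpose of this
paper is to prove the theorem without it.

\subsection{Our Results}

Let $g$ be the edge flow and $r$ the rate at which flow enters the network at
$s$. Suppose for the moment that flow also leaves the network at $d$ with some
rate $\rho$. Let $M_v$ be the total rate at which flow leaves a node $v$,
including $\rho$ if $v=d$. Consider an $s,d$-walk $w=(e_1,\dots,e_k)$, and let a
particle departing at time $t$ reach its nodes $v_1,\dots,v_{k+1}$ at times
$t=\theta_1\le\dots\le\theta_{k+1}$. We assign to $w$ the inflow rate
\begin{equation}\label{eq:intro}
  h_w(t)= r(t)\cdot\prod_{j=1}^{k}\frac{g_{e_j}(\theta_j)}{M_{v_j}(\theta_j)}
  \cdot\frac{\rho(\theta_{k+1})}{M_d(\theta_{k+1})}.
\end{equation}

\begin{introA}
Every integrable edge $s,d$-flow with measurable nonnegative travel times is
induced by the walk inflows~\eqref{eq:intro} together with inflows into cycles
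of zero transit time.
\end{introA}

This contains the main theorem of~\cite{GHS} (Theorem~2.4 there) and its
autonomous version (Theorem~4.1 there). As in~\cite{GHS}, the formal statement
does not assume that the rate $\rho$ exists: a positive mass of flow may reach
$d$ in a single instant.

We can also say exactly what is left for the cycles. Call a flow-carrying cycle
of zero transit time a \emph{trap} at a given time if no flow leaves it at that
time, either along another edge or by leaving the network at $d$.

\begin{introB}
In no decomposition do the walks carry flow on traps. The walk
inflows~\eqref{eq:intro} carry all flow that is not on traps.
\end{introB}

The second main theorem of~\cite{GHS} follows at once: cycle inflows can be
avoided if and only if traps occur only during a null set of times
(Theorem~\ref{thm:pure}).

\subsection{Challenges and Technical Contributions}

The proofs in~\cite{GHS} have to overcome four difficulties. We explain why
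they do not arise here.

\begin{description}
\item[Existence of loadings:] A walk inflow need not induce edge inflow
\emph{rates}, so~\cite{GHS} develops a theory of the inflows that do. We push
measures forward, which is always possible. The resulting edge measures are
bounded by $g$ and hence have densities.

\item[Existence of maximizers:] Each greedy step needs an optimal solution,
which is obtained from weak compactness in $L^1$. We do not optimize.

\item[Finding a flow-carrying walk:] To show that the greedy algorithm exhausts
the source, \cite{GHS} grows a search tree forwards and then transports a
suitable part of the flow backwards in time, inverting the loading of each edge.
Formula~\eqref{eq:intro} is a function of the departure time from the outset, so
nothing is inverted. This is why measurable travel times suffice.

\item[Absorbing cycles into walks:] For pure decompositions, \cite{GHS} splices
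cycles into walks in two rounds, matching flow rates by repeating cycles.
Formula~\eqref{eq:intro} already produces the right number of repetitions on
average (Example~\ref{ex:laps}).
\end{description}

Three short lemmas take the place of all this. By induction, proportional
splitting never sends more flow through a node than $g$ does
(Lemma~\ref{lem:dom}). Since $g$ has finite mass, all of the split flow therefore
stops after finitely many edges (Lemma~\ref{lem:load}). The remainder of $g$ has
no source, and such a flow lives on cycles of zero transit time
(Lemma~\ref{lem:cyc}). No result of~\cite{GHS} is used.

\subsection{Related Work}

The model and the statements of Theorems~\ref{thm:main} and~\ref{thm:pure}, under
stronger hypotheses, are due to Graf, Harks and Schwarz~\cite{GHS}. As they
report, Koch~\cite{Koch} had earlier posed the problem, sketched the greedy
algorithm and shown that non-integrable flows need not be decomposable. We keep
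two ideas from~\cite{GHS}. One is that finite total mass prevents flow from being
pushed forward forever, which is how their tree search is shown to terminate.
The other is their treatment of circulations, of which Lemma~\ref{lem:cyc} is a
streamlined version with a bounded potential in place of total travel time.

Reading a flow as the transition law of a Markov chain is a well-known device.
In that language, Lemma~\ref{lem:dom} is the standard argument for the Riesz
decomposition of an excessive measure into a potential and an invariant measure;
see Revuz~\cite{Revuz} and Getoor and Glover~\cite{GG} for this theory. Two uses
of the device are particularly close to ours. Lov\'asz~\cite[Theorem~4.17]{Lovasz}
uses a random walk to decompose acyclic flows on measurable spaces into finite
walks. Dufour and Prieto-Rumeau~\cite[Section~3]{DP} consider Markov decision
processes in which every policy is absorbed in finite expected time. They split
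each finite solution of the balance equations into an occupation measure and an
invariant measure, and show that the two are mutually singular, which parallels
Theorem~\ref{thm:max}. Our contribution is to observe that this device, applied
to pairs of a node and a time, yields both theorems of~\cite{GHS} directly. We
prove everything we need and do not invoke any of these results.

\section{The Model}

\subsection{Network}

Let $G=(V,E)$ be a finite directed graph with distinct nodes $s,d$. The sets of
edges with tail $v$ and with head $v$ are $\delta^+(v)$ and $\delta^-(v)$. A walk
$u$ is a finite sequence of consecutive edges, and $|u|$ is their number. We
write $ue$ for $u$ followed by the edge $e$, and $u\preceq w$ if $u$ is a prefix
of $w$ (possibly $u=w$). Let $\W_v$ be the countable set of walks from $s$ to
$v$, where $\W_s$ includes the empty walk $\varepsilon$, and put $\W:=\W_d$. A
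\emph{cycle} is a nonempty closed walk. It is \emph{simple} if the tails of its
edges are distinct. The finite set of simple cycles is $\Cyc$.

All functions and sets of times are Borel, and all measures are nonnegative Borel
measures on $\R$. Unless another measure is named, ``almost everywhere'' (a.e.)
refers to the Lebesgue measure $\sigma$. Let $L_+$ be the set of nonnegative
integrable functions on $\R$, up to equality a.e. \emph{We identify $f\in L_+$
with the measure $f\di\sigma$.} By the Radon--Nikodym theorem, if $\mu\le\mu'$
are finite measures, then $\mu=p\,\mu'$ for some density $p:\R\to[0,1]$. In
particular, a measure bounded by an element of $L_+$ lies in $L_+$.

For $A:\R\to\R$, the image measure $A_*\mu$ is given by
$(A_*\mu)(B)=\mu(A^{-1}(B))$. It has the same total mass as $\mu$. Taking images
and multiplying by a nonnegative function both preserve inequalities and
countable sums of measures. For $f\in L_+$ and $p:\R\to[0,1]$, the change of
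variables formula reads
\begin{equation}\label{eq:change}
  A_*\bigl((p\circ A)\,f\bigr)=p\,A_*f .
\end{equation}
Also, directly from the definition of $A_*f$,
\begin{equation}\label{eq:null}
  A_*f\le\mu\ \text{ and }\ \mu(B)=0
  \quad\Longrightarrow\quad
  A(t)\notin B\ \text{ for a.e.\ $t$ with } f(t)>0 .
\end{equation}

\subsection{Dynamic Flows}

\paragraph{Traversal time functions.}
An edge flow is a vector $g\in L_+^E$ of edge inflow rates. A particle entering
$e$ at time $t$ needs time $D_e(t)\in[0,\infty)$ to traverse it and leaves at
$T_e(t):=t+D_e(t)$. The functions $D_e$ may depend on $g$ in any way. Decomposing
$g$ involves only the traversal times under $g$ itself, so we fix $g$ and omit it
from the notation. We assume only that each $D_e$ is Borel measurable;
in~\cite{GHS}, $D_e$ is locally absolutely continuous and $T_e$ is nondecreasing.
The arrival time at the end of a walk, as a function of the departure time, is
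given by
\[
  A_\varepsilon:=\mathrm{id},\qquad A_{ue}:=T_e\circ A_u .
\]

\paragraph{Walk flows.}
Inflow rates $h_w\in L_+$, $w\in\W$, put on an edge $e$ the \emph{load}
\[
  \ell_e(h):=\sum_{w\in\W}\ \sum_{u:\,ue\preceq w}(A_u)_*h_w .
\]
This is a measure on entry times. The inner sum has one term for each occurrence
of $e$ in $w$.

\paragraph{Edge flows.}
For a vector $x=(x_e)_{e\in E}$ of measures and a node $v$, let
\[
  \Out_v(x):=\sum_{e\in\delta^+(v)}x_e
  \qquad\text{and}\qquad
  \In_v(x):=\sum_{e\in\delta^-(v)}(T_e)_*x_e .
\]

\begin{definition}\label{def:flow}
A vector $g\in L_+^E$ is an \emph{edge $s,d$-flow} if there are $r\in L_+$ and a
finite measure $\nu$ with
\begin{equation}\label{eq:balance}
  \one_{v=s}\,r+\In_v(g)=\Out_v(g)+\one_{v=d}\,\nu
  \qquad\text{for all } v\in V.
\end{equation}
We write $\rho\in L_+$ for the density of the absolutely continuous part of
$\nu$.
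\end{definition}

This is the definition of~\cite{GHS}: the node balance $\Out_v(g)-\In_v(g)$ has a
nonnegative density at $s$, is nonpositive at $d$ and vanishes elsewhere.

\subsection{Flow Decomposition}

\begin{definition}\label{def:dec}
A \emph{zero-cycle inflow rate} into a cycle $c$ is a function $h_c\in L_+$ such
that $D_e(t)=0$ for all $e\in c$ and a.e.\ $t$ with $h_c(t)>0$. A \emph{flow
decomposition} of $g$ consists of rates $h_w\in L_+$, $w\in\W$, and zero-cycle
inflow rates $h_c$, $c\in\Cyc$, such that
\begin{equation}\label{eq:dec}
  g_e=\ell_e(h)+\sum_{c\in\Cyc:\,e\in c}h_c\qquad\text{for all } e\in E .
\end{equation}
It is \emph{pure} if all $h_c$ are zero.
\end{definition}

Evaluating the measures in~\eqref{eq:dec} on the half-lines $(-\infty,t]$ gives
the equivalent form in~\cite[Definition~2.3]{GHS}. There, cycles are loaded in
the same way as walks. This makes no difference, because $(A_u)_*h_c=h_c$ for a
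zero-cycle inflow rate $h_c$ and every prefix $u$ of $c$.

\begin{framed}\centering
Can \eqref{eq:dec} always be solved, and when can it be solved without cycles?
\end{framed}

\begin{theorem}\label{thm:main}
For arbitrary Borel traversal times $D_e\ge0$, each edge $s,d$-flow $g\in L_+^E$
has a flow decomposition.
\end{theorem}

For the second question, call a cycle $c$, simple or not, \emph{active} at time
$t$ if $D_e(t)=0$ and $g_e(t)>0$ for all $e\in c$.

\begin{theorem}\label{thm:pure}
An edge $s,d$-flow $g$ has a pure flow decomposition if and only if, for every
cycle $c$ and a.e.\ $t$ at which $c$ is active, at least one of the following
holds:
\begin{enumerate}[label=\alph*)]
\item\label{it:dest} $d$ lies on $c$ and $\rho(t)>0$;
\item\label{it:exit} some edge $e\notin c$ whose tail lies on $c$ has $g_e(t)>0$.
\end{enumerate}
\end{theorem}

This is~\cite[Theorem~2.5]{GHS}, where it is additionally assumed that $\nu$ is
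absolutely continuous (so that $\rho=-r_d$ in the notation used
there).\footnote{In~\ref{it:exit} we read the symbol $\delta^+(c)$ of~\cite{GHS}
as in its list of symbols and its Theorem~4.6. Section~2.1 of~\cite{GHS} also
asks that the head of $e$ lie outside $c$, but then the condition is not
necessary. Take a cycle $c$ through $s,v,d$ with zero traversal times, an edge
$(s,d)$ with traversal time $1$, and $g_e=\one_{[0,1]}$ on all four edges. The
single walk consisting of $c$ followed by $(s,d)$ gives a pure decomposition,
although $\rho=0$ on $[0,1)$ and $c$ contains every node.}
The condition is stated there for the times at which some zero-cycle inflow rate
into $c$ with load at most $g$ is positive. The two forms agree. Such a rate is
positive only when $c$ is active, up to a null set, and the rate equal to
$\min_{e\in c}g_e/|c|$ at active times and to $0$ otherwise is positive at all of
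them.

\section{Proportional Splitting}\label{sec:split}

Fix an edge $s,d$-flow $g$. Let $m_v$ be the finite measure on either side
of~\eqref{eq:balance}, that is, the total flow passing through $v$. By the
Radon--Nikodym theorem there are \emph{shares} $p_e,q:\R\to[0,1]$ with
\begin{equation}\label{eq:shares}
  g_e=p_e\,m_v\quad\text{for } e\in\delta^+(v),\qquad \nu=q\,m_d .
\end{equation}
Since $m_v=\Out_v(g)+\one_{v=d}\,\nu$, they satisfy
\begin{equation}\label{eq:one}
  \sum_{e\in\delta^+(v)}p_e+\one_{v=d}\,q=1\qquad m_v\text{-a.e.}
\end{equation}
We inject flow at rate $r$ and split it according to these shares wherever it
goes.

\begin{definition}\label{def:prop}
For the walks starting at $s$, define functions in $L_+$ by
\[
  f_\varepsilon:=r,\qquad
  f_{ue}:=(p_e\circ A_u)\,f_u,\qquad
  h_w:=(q\circ A_w)\,f_w\quad(w\in\W).
\]
We call $h=(h_w)_{w\in\W}$ the \emph{proportional walk flow} of $g$.
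\end{definition}

Thus $f_u$ is the departure rate of particles whose route begins with $u$, and
$h_w$ is that of particles whose route is exactly $w$. The flow that passes
through $v$ in this process is
\[
  a_v:=\sum_{u\in\W_v}(A_u)_*f_u .
\]
To compare $a$ with $m$, we show that they solve the same equation. For a vector
$b=(b_v)_{v\in V}$ of measures, let $pb$ be the edge vector with
$(pb)_e:=p_e\,b_v$ for $e\in\delta^+(v)$, and put
\[
  \Phi(b)_v:=\one_{v=s}\,r+\In_v(pb).
\]
The map $\Phi$ is monotone. We have $g=pm$ by~\eqref{eq:shares}, and hence
$m=\Phi(m)$.

\begin{lemma}\label{lem:dom}
We have $a=\Phi(a)$ and $a\le m$.
\end{lemma}

\begin{proof}
Let $u\in\W_v$ and $e\in\delta^+(v)$. By~\eqref{eq:change},
\begin{equation}\label{eq:step}
  (A_u)_*f_{ue}=p_e\,(A_u)_*f_u,
  \qquad\text{and so}\qquad
  (A_{ue})_*f_{ue}=(T_e)_*\bigl(p_e\,(A_u)_*f_u\bigr).
\end{equation}
Every nonempty walk from $s$ has the form $ue$ in exactly one way, and the empty
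walk contributes $r$ to $a_s$. Summing the second identity therefore gives
$a=\Phi(a)$. It likewise gives $a^{n+1}=\Phi(a^n)$, where $a^n_v$ is the part of
the sum $a_v$ with $|u|<n$. Now $a^0=0\le m$, and $a^n\le m$ implies
$a^{n+1}\le\Phi(m)=m$. Letting $n\to\infty$ yields $a\le m$.
\end{proof}

Next we show that no flow travels forever, so the finite walks account for all
of $a$.

\begin{lemma}\label{lem:load}
We have $\ell(h)=pa$.
\end{lemma}

\begin{proof}
Let $u\in\W_v$. Since $(A_u)_*f_u\le m_v$ by Lemma~\ref{lem:dom},
rule~\eqref{eq:null} shows that~\eqref{eq:one} holds at the point $A_u(t)$ for
a.e.\ $t$ with $f_u(t)>0$. Multiplying by $f_u(t)$ gives
$f_u=\sum_{e\in\delta^+(v)}f_{ue}$ if $v\ne d$, and
$f_u=h_u+\sum_{e\in\delta^+(d)}f_{ue}$ if $v=d$. By induction on $n\ge|u|$,
\[
  f_u=\sum_{\substack{w\in\W:\ u\preceq w,\\ |w|<n}}h_w
  \ +\sum_{\substack{u':\ u\preceq u',\\ |u'|=n}}f_{u'} .
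\]
The series $\sum_{u'}f_{u'}$ over all walks from $s$ has integral
$\sum_v a_v(\R)\le\sum_v m_v(\R)<\infty$, so it converges a.e. Hence the last sum
above tends to $0$ a.e.\ as $n\to\infty$, and
$f_u=\sum_{w\in\W:\,u\preceq w}h_w$ for every walk $u$ from $s$. For
$e\in\delta^+(v)$, reordering nonnegative terms and using~\eqref{eq:step} now
gives
\[
  \ell_e(h)=\sum_{u\in\W_v}(A_u)_*\Bigl(\sum_{w\in\W:\,ue\preceq w}h_w\Bigr)
  =\sum_{u\in\W_v}(A_u)_*f_{ue}=p_e\,a_v . \qedhere
\]
\end{proof}

\section{Flow Decomposition}

We first show that the part of $g$ not covered by the proportional walk flow
consists of zero-cycle inflows. We then determine this part exactly.

\subsection{General Flow Decomposition}

\begin{lemma}\label{lem:cyc}
Let $z\in L_+^E$ satisfy $\Out_v(z)\le\In_v(z)$ for all $v\in V$. Then equality
holds at every node, and there are zero-cycle inflow rates $h_c$, $c\in\Cyc$, with
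$z_e=\sum_{c\in\Cyc:\,e\in c}h_c$ for all $e\in E$.
\end{lemma}

\begin{proof}
The function $\varphi(t):=1/(1+\exp t)$ is positive, bounded and strictly
decreasing. Integrate it against both sides of the hypothesis and sum over $v$
to get
\[
  \sum_{e\in E}\int_\R(\varphi-\varphi\circ T_e)\,z_e\di\sigma\le0 .
\]
The factor $\varphi-\varphi\circ T_e$ is nonnegative, and it is positive wherever
$D_e>0$. So $D_e(t)=0$ for a.e.\ $t$ with $z_e(t)>0$, and thus $(T_e)_*z_e=z_e$.
The hypothesis now reads
$\sum_{e\in\delta^+(v)}z_e\le\sum_{e\in\delta^-(v)}z_e$ a.e. Summed over $v$, both
sides give $\sum_e z_e$, so equality holds at every node. After setting $z$ to
zero on a null set, each $z(t)$ is therefore a static circulation that uses only
edges with $D_e(t)=0$.

Go through $\Cyc$ in a fixed order. For each $c$, let $h_c:=\min_{e\in c}z_e$ for
the current vector $z$, and subtract $h_c$ from $z_e$ for all $e\in c$. Each $h_c$
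is a zero-cycle inflow rate, and each $z(t)$ remains a nonnegative circulation.
At the end, for every $t$, every simple cycle has an edge on which $z(t)$
vanishes. But a nonzero nonnegative circulation is positive on all edges of some
simple cycle: follow positive edges until a node repeats. Hence nothing is left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h$ be the proportional walk flow. By Lemmas~\ref{lem:dom}
and~\ref{lem:load}, the remainder
\begin{equation}\label{eq:z}
  z:=g-\ell(h)=p(m-a)
\end{equation}
satisfies $0\le z\le g$, so $z\in L_+^E$. Subtracting $a=\Phi(a)$ from $m=\Phi(m)$
gives
\begin{equation}\label{eq:inz}
  m_v-a_v=\In_v(z)\qquad\text{for all } v\in V.
\end{equation}
Since $0\le m_v-a_v\le m_v$, we conclude from~\eqref{eq:one} that
\[
  \Out_v(z)=\Bigl(\sum_{e\in\delta^+(v)}p_e\Bigr)(m_v-a_v)\le m_v-a_v=\In_v(z).
\]
Lemma~\ref{lem:cyc} writes $z$ as a sum of zero-cycle inflow rates, which
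proves~\eqref{eq:dec}.
\end{proof}

\begin{remark}[Finitely many walks]
Suppose that $g$ vanishes outside $[t_0,t_1]$ and that $D_e\ge\tau>0$ on this
interval for all $e$. By~\eqref{eq:null}, almost every particle of a walk $w$
enters all edges of $w$ during $[t_0,t_1]$. So $h_w=0$ unless
$|w|\le1+(t_1-t_0)/\tau$, and Definition~\ref{def:prop} has to be evaluated for
finitely many walks only.
\end{remark}

\subsection{Pure Flow Decomposition}

We now choose the shares explicitly. Write $\nu=\rho+\nu'$, where $\nu'$ is
concentrated on a Lebesgue null set $N$ (Lebesgue decomposition). Fix finite
nonnegative representatives of $g$ and $\rho$ with $g=0$ and $\rho=1$ on $N$.
Then $\nu(\{\rho=0\})=0$. With the convention $0/0:=0$, define pointwise
\begin{equation}\label{eq:explicit}
  M_v:=\sum_{e\in\delta^+(v)}g_e+\one_{v=d}\,\rho,\qquad
  p_e:=\frac{g_e}{M_v}\quad(e\in\delta^+(v)),\qquad
  q:=\frac{\rho}{M_d}.
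\end{equation}
These shares satisfy~\eqref{eq:shares}, because $m_v=M_v+\one_{v=d}\,\nu'$ and
because $p_e=0$ and $q=1$ on $N$. With them, the proportional walk flow is
exactly~\eqref{eq:intro}. The following example shows how it absorbs cycles.

\begin{example}\label{ex:laps}
Let all traversal times be zero. During $[0,1]$, let the edges $(s,v)$ and $(v,d)$
carry flow at rate $1$, and let $(v,v')$ and $(v',v)$ carry flow at an integrable,
possibly unbounded rate $K(t)$. The walk that visits $v'$ exactly $n$ times
receives the inflow rate $K^n/(K+1)^{n+1}$ on $[0,1]$. These rates sum to $1$, and
the mean number of laps is $K$. So the decomposition is pure.
\end{example}

\begin{definition}
A cycle $c$ is a \emph{trap} at time $t$ if it is active at $t$ and
neither~\ref{it:dest} nor~\ref{it:exit} of Theorem~\ref{thm:pure} holds. For
$e\in E$, let $S_e$ be the set of times at which $e$ lies on a trap.
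\end{definition}

The sets $S_e$ are Borel, as there are only countably many cycles.

\begin{theorem}\label{thm:max}
Let $g$ be an edge $s,d$-flow and $e\in E$.
\begin{enumerate}[label=\roman*)]
\item\label{it:any} Every flow decomposition $h'$ of $g$ has $\ell_e(h')=0$ a.e.\
on $S_e$.
\item\label{it:prop} The proportional walk flow $h$ with the
shares~\eqref{eq:explicit} has $\ell_e(h)=g_e$ a.e.\ outside $S_e$.
\end{enumerate}
In particular, $\ell_e(h')\le\ell_e(h)=\one_{\R\setminus S_e}\,g_e$ for every flow
decomposition $h'$.
\end{theorem}

Before proving this, we deduce the characterization of pure decomposability.

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
The condition in the theorem says that all $S_e$ are null sets. If they are, then
$\ell(h)=g$ by~\ref{it:prop}. Conversely, let $h'$ be a pure decomposition. Then
$g_e=\ell_e(h')=0$ a.e.\ on $S_e$ by~\ref{it:any}. Since $g_e>0$ on $S_e$, this set
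is null.
\end{proof}

The idea for~\ref{it:any} is that a particle on a trap could neither leave it nor
stop. The idea for~\ref{it:prop} is that the remainder $z$ is split in the same
proportions as $g$, so it must use every exit that $g$ uses.

\begin{proof}[Proof of Theorem~\ref{thm:max}]
We treat the two parts in turn.

\smallskip\noindent\textbf{\ref{it:any}:}
Insert the decomposition~\eqref{eq:dec} given by $h'$ into
$\nu=\In_d(g)-\Out_d(g)$. A zero-cycle inflow contributes equally to both terms.
A walk $w\in\W$ contributes $(A_u)_*h'_w$ to $\In_d(g)$ for each prefix $u$ of $w$
that ends at $d$. It contributes the same measure to $\Out_d(g)$ for each such
prefix other than $w$ itself. All sums are finite measures, so we may cancel and
obtain $\nu=\sum_{w\in\W}(A_w)_*h'_w$.

Fix $w=(e_1,\dots,e_k)\in\W$. We have shown $(A_w)_*h'_w\le\nu$,
and~\eqref{eq:dec} gives $(A_u)_*h'_w\le g_{e_j}$ for $u=(e_1,\dots,e_{j-1})$ and
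$j\le k$. Put $\theta_j:=A_{(e_1,\dots,e_{j-1})}(t)$ for $1\le j\le k+1$.
By~\eqref{eq:null}, a.e.\ $t$ with $h'_w(t)>0$ satisfies
\[
  g_{e_j}(\theta_j)>0\quad(1\le j\le k)
  \qquad\text{and}\qquad \rho(\theta_{k+1})>0 .
\]
Take such a $t$ and suppose that some $e_j$ lies on a cycle $c$ which is a trap at
time $\theta_j$. Then $\theta_{j+1}=\theta_j$, and the head of $e_j$ lies on $c$.
If $j<k$, then $e_{j+1}\in c$, because~\ref{it:exit} fails. By induction,
$e_k\in c$ and $\theta_{k+1}=\theta_j$. So $d$ lies on $c$ and $\rho(\theta_j)>0$,
which contradicts the failure of~\ref{it:dest}. Hence $\theta_j\notin S_{e_j}$ for
all $j$. This means that every term of $\ell_e(h')$ gives measure zero to $S_e$.

\smallskip\noindent\textbf{\ref{it:prop}:}
Let $z=g-\ell(h)$ and $y_v:=\sum_{e'\in\delta^+(v)}z_{e'}$. By~\eqref{eq:inz} and
Lemma~\ref{lem:cyc}, $m_v-a_v=\In_v(z)=\Out_v(z)=y_v$. So, by
Lemma~\ref{lem:cyc} and~\eqref{eq:z}, for a.e.\ $t$ the vector $z(t)$ is a
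nonnegative combination of cycles with zero traversal time at $t$, and
\begin{equation}\label{eq:same}
  z_{e'}(t)=p_{e'}(t)\,y_v(t)
  \qquad\text{for all } v\in V \text{ and } e'\in\delta^+(v).
\end{equation}
Fix such a $t$ with $z_e(t)>0$. We have to show that $t\in S_e$.

Consider the graph formed by the edges on which $z(t)$ is positive. Its connected
component containing $e$ is a connected union of cycles, so it is the edge set of
a single cycle $c$. Every node $v$ on $c$ has $y_v(t)>0$. By~\eqref{eq:same}
and~\eqref{eq:explicit}, an edge $e'$ whose tail lies on $c$ therefore satisfies
\[
  e'\in c\iff z_{e'}(t)>0\iff p_{e'}(t)>0\iff g_{e'}(t)>0 .
\]
Thus $c$ is active at $t$, and~\ref{it:exit} fails. If $d$ lies on $c$, then
summing~\eqref{eq:same} over $\delta^+(d)$ and dividing by $y_d(t)$ gives
$\sum_{e'\in\delta^+(d)}p_{e'}(t)=1$. By~\eqref{eq:explicit} this means
$\rho(t)=0$, so~\ref{it:dest} fails as well. Hence $c$ is a trap at $t$.
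\end{proof}

\section{Conclusions and Open Problems}

Proportional splitting turns any integrable edge $s,d$-flow into an explicit walk
flow, and what it leaves over is exactly the flow on traps. This proves both main
theorems of~\cite{GHS} for measurable traversal times and arbitrary arrival
measures at the destination. We have not analyzed the greedy algorithm
of~\cite{GHS}, whose correctness is a separate statement and which in general
returns a different decomposition.

The proportional walk flow is not sparse. In Example~\ref{ex:laps} with $K=1$ it
uses infinitely many walks, although one would suffice. It would be interesting
to characterize the edge flows that have a pure decomposition into finitely many
walks when traversal times are not bounded away from zero. The question raised
in~\cite{GHS} of which flows decompose into inflows into simple paths is also not
answered by our construction.

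\end{document}
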